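\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\title[Special Ulrich bundles without Cayley--Bacharach]{Special Ulrich bundles on surfaces with $p_g=q=0$\\ without the Cayley--Bacharach criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14J26}
\keywords{Vector bundle, Ulrich bundle.}

\begin{document}

\begin{abstract}
G. Casnati proved that a surface with $p_g=q=0$, embedded by a non--special line bundle, carries special Ulrich bundles of rank $2$. We give a proof which needs only Serre duality and two basic properties of sheaves on a smooth surface. We first produce a sheaf without cohomology, and then deduce its local freeness from this vanishing. We also simplify the proofs of the accompanying theorems on stability and Ulrich--wildness.
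\end{abstract}

\maketitle

\section{Introduction and Notation}

The base field $k$ is algebraically closed of characteristic $0$, and surfaces are smooth, connected and projective. For a surface $S$ we write $K_S$ for a canonical divisor, $q(S)=h^1\big(S,\cO_S\big)$ and $p_g(S)=h^2\big(S,\cO_S\big)$. A coherent sheaf is called {\sl acyclic} if all its cohomology groups, including $H^0$, are zero.

Fix a very ample line bundle $\cO_S(h)$. It is {\sl non--special} if $h^1\big(S,\cO_S(h)\big)=0$. A vector bundle $\cE$ on $S$ is {\sl Ulrich} if $\cE(-h)$ and $\cE(-2h)$ are acyclic, and an Ulrich bundle of rank $2$ is {\sl special} if its determinant is $\cO_S(3h+K_S)$.

D. Eisenbud and F.O. Schreyer asked in \cite{ESW} whether every embedded variety carries an Ulrich sheaf. Counterexamples among surfaces appear in the recent preprint \cite{An}, and many positive results are surveyed in \cite{Bea2}. This note concerns the following one, which is the main theorem of G. Casnati's paper \cite{Cs1} and extends a result of A. Beauville \cite{Bea1}.

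\begin{theorem}[\cite{Cs1}, Theorem 1.1]
\label{tExistence}
Let $\cO_S(h)$ be a very ample non--special line bundle on a surface $S$ with $p_g(S)=q(S)=0$.

If $Z\subseteq S$ is a general set of $h^0\big(S,\cO_S(h)\big)+1$ points, then there is an exact sequence
\begin{equation}
\label{seqUlrich}
0\longrightarrow\cO_S(h+K_S)\longrightarrow\cE\longrightarrow\cI_{Z}(2h)\longrightarrow0
\end{equation}
in which $\cE$ is a special Ulrich bundle of rank $2$.
\end{theorem}

We know of three proofs: the original one, the shorter one by Beauville (\cite{Bea2}, Lemma 1 and Proposition 7), and the one by C. Anghel and F. Chindea (\cite{AC}, Section 3.2). Each has two parts. First one obtains a vector bundle by quoting the Cayley--Bacharach criterion, i.e. the Hartshorne--Serre correspondence for surfaces (\cite{HL}, Theorem 5.1.1). Then one checks that this bundle is Ulrich, by computing its Chern classes or its Euler characteristic and applying a numerical criterion.

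We proceed in the opposite order. The extension is chosen so that $\cE(-h)$ is acyclic by construction, before we know that it is a bundle. The vanishing of its $H^1$ then gives local freeness in a few lines, because a point $z$ where $\cE$ is not free would yield a non--zero section of $\cE(-h)$ over $S\setminus\{z\}$. Thus neither criterion is needed, and the proof involves no local $\mathcal{E}xt$ sheaves, no second Chern class and no Riemann--Roch formula.

The bundle itself is Casnati's. Classifying extensions by Serre duality and comparing a sheaf with its double dual are standard devices, both used in the proof of the Cayley--Bacharach criterion in \cite{HL}. The duality between $\cE(-h)$ and $\cE(-2h)$, which ends our proof, is common to all the earlier ones. For the analogous extension on a $K3$ surface, D. Faenzi \cite{Fa} checks local freeness directly in another way, by computing the local components of the extension class.

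Theorem \ref{tExistence} has two complements in \cite{Cs1}, and we simplify their proofs as well. By {\sl stable} we mean slope stable with respect to $h$. For Ulrich bundles this is the same as Gieseker stable (\cite{CH}, Theorem 2.9).

\begin{theorem}[\cite{Cs1}, Theorem 1.2]
\label{tStable}
In the setting of Theorem \ref{tExistence} the following assertions hold.
\begin{enumerate}
\item If $\cO_S(h)$ embeds $S$ as a plane or as a rational scroll, then no choice of $Z$ makes $\cE$ stable.
\item Otherwise $\cE$ is stable for general $Z$.
\end{enumerate}
\end{theorem}

As in Proposition 3.3 of \cite{Cs2}, we reduce stability to the absence of curves of low degree through $Z$. We then exclude such curves by restricting to a hyperplane section, without any structure theory of Ulrich bundles. According to Remark 3.4 of \cite{Cs2}, the original proof, as corrected in an erratum, assumes that $k$ is uncountable. Our argument does not.

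Let $\pi:=(h^2+hK_S)/2+1$ be the genus of a smooth hyperplane section. The surface $S$ is {\sl Ulrich--wild} if it carries families of arbitrarily large dimension of indecomposable, pairwise non--isomorphic Ulrich bundles.

\begin{theorem}[\cite{Cs1}, Theorem 1.3]
\label{tWild}
In the setting of Theorem \ref{tExistence}, the surface $S$ is Ulrich--wild exactly when $\pi\ge1$, or $\pi=0$ and $h^2\ge5$.
\end{theorem}

For $\pi\ge1$ the original proof relies on moduli spaces, on the list of surfaces of degree at most $7$ and on the Enriques--Kodaira classification. We replace them with self--extensions of a single bundle and the Hodge index theorem. Both tools were used by Casnati to prove another sufficient condition for wildness (\cite{Cs3}, Theorem 1.1), which does not apply to all the surfaces considered here. For $\pi=0$ and $h^2\le4$ we quote the known classification results.

Section \ref{sGeneral} states the three standard facts used in Section \ref{sExistence} to prove Theorem \ref{tExistence}. Theorems \ref{tStable} and \ref{tWild} are proved in Sections \ref{sStability} and \ref{sWild}.

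\section{General results}
\label{sGeneral}

Let $\cG$ be a coherent sheaf on a surface $S$.

\begin{itemize}
\item[(A)] {\sl Serre duality} (\cite{Ha1}, Theorem III.7.6 and Corollary III.7.7). Sending an extension of $\cG$ by $\cO_S(K_S)$ to its connecting map gives an isomorphism
$$
\Ext^1_S\big(\cG,\cO_S(K_S)\big)\cong\Hom_k\big(H^1(S,\cG),H^2(S,\cO_S(K_S))\big).
$$
If $\cG$ is locally free, then $h^i\big(S,\cG\big)=h^{2-i}\big(S,\cG^\vee(K_S)\big)$.

\item[(B)] The sheaf $\cG^{\vee\vee}$ is locally free (\cite{Ha2}, Corollaries 1.2 and 1.4). It contains $\cG$ when $\cG$ is torsion--free.

\item[(C)] A section of a line bundle on $S$ which is defined outside a finite set extends to $S$ (\cite{Ha1}, Proposition II.6.3A).
\end{itemize}

\section{Existence of special Ulrich bundles}
\label{sExistence}

From now on $S$ and $\cO_S(h)$ are as in Theorem \ref{tExistence}, and $S\subseteq\bP^N$ is the embedding given by $\vert h\vert$, so that $h^0\big(S,\cO_S(h)\big)=N+1$.

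\begin{proof}[Proof of Theorem \ref{tExistence}]
The surface $S$ is irreducible and spans $\bP^N$. Hence no $N+1$ of the $N+2$ general points of $Z$ lie on a hyperplane, i.e.
\begin{equation}
\label{eqFrame}
H^0\big(S,\cI_{Z\setminus\{z\}}(h)\big)=0\qquad\text{for each }z\in Z.
\end{equation}

{\it Step 1: an acyclic sheaf.}
We have $h^1\big(S,\cO_S(h)\big)=0$ and $h^2\big(S,\cO_S(h)\big)=h^0\big(S,\cO_S(K_S-h)\big)\le p_g(S)=0$. By \eqref{eqFrame} and the sequence $0\to\cI_Z(h)\to\cO_S(h)\to\cO_Z\to0$, the only non--zero cohomology group of $\cI_Z(h)$ is $H^1\cong k$. Since $p_g(S)=q(S)=0$, the only one of $\cO_S(K_S)$ is $H^2\cong k$. By (A) there is an extension
\begin{equation}
\label{seqF}
0\longrightarrow\cO_S(K_S)\longrightarrow\cF\longrightarrow\cI_Z(h)\longrightarrow0
\end{equation}
whose connecting map is an isomorphism between these two groups. Thus $\cF$ is acyclic.

{\it Step 2: $\cF$ is locally free.}
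The sheaf $\cF$ is torsion--free, and locally free outside $Z$, so $\cF^{\vee\vee}/\cF$ is supported on $Z$. If this quotient is not zero, it has a non--zero section supported at a single point $z\in Z$. As $H^1\big(S,\cF\big)=0$, that section lifts to $\cF^{\vee\vee}$, and the lift restricts to a non--zero section of $\cF$ over $S\setminus\{z\}$. But neither outer term of \eqref{seqF} has a non--zero section over $S\setminus\{z\}$, by (C), $p_g(S)=0$ and \eqref{eqFrame}. Hence $\cF=\cF^{\vee\vee}$, which is locally free by (B).

{\it Step 3: conclusion.}
The bundle $\cF$ has rank $2$ and determinant $\cO_S(h+K_S)$. So $\cF(-h)\cong\cF^\vee(K_S)$, which is acyclic by (A). Therefore $\cE:=\cF(h)$ is a special Ulrich bundle, and \eqref{seqUlrich} is the twist of \eqref{seqF} by $\cO_S(h)$.
\end{proof}

\begin{remark}
The proof applies to every set $Z$ of $N+2$ points satisfying \eqref{eqFrame}, and it does not use the characteristic of $k$. The extension space in Step 1 has dimension $1$, so $\cE$ is determined by $Z$ and coincides with the bundle of \cite{Cs1}.
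\end{remark}

\section{Stability of the bundles}
\label{sStability}

Set $d:=h^2$. The Riemann--Roch theorem for $\cO_S(h)$ gives
\begin{equation}
\label{eqN}
N=\frac{d-hK_S}2=d+1-\pi.
\end{equation}
The slope of $\cE$ is thus $(3d+hK_S)/2=2d-N$. By (B), $\cE$ fails to be stable if and only if there is a non--zero map $\cO_S(D)\to\cE$ with $Dh\ge 2d-N$.

By \eqref{eqN}, $\pi=0$ if and only if $S\subseteq\bP^N$ has the minimal degree $N-1$. By del Pezzo's theorem (\cite{GH}, p. 525) this happens exactly when $S$ is a plane, a rational scroll or the Veronese surface.

\begin{lemma}
\label{lCurves}
If $S$ is neither a plane nor a rational scroll, then a general set of $N+2$ points of $S$ lies on no effective divisor $C$ with $Ch\le N$.
\end{lemma}

\begin{proof}
Let $C$ be effective with $Ch\le N$. We claim that $h^0\big(S,\cO_S(C-h)\big)\le1$. Otherwise $\vert C-h\vert$ contains a non--zero effective divisor, of degree at most $N-d=1-\pi$. Then $\pi=0$ and $S$ contains a line. This contradicts the hypothesis, because the Veronese surface contains no lines.

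Restricting to a smooth hyperplane section $H$ we obtain
\begin{align*}
h^0\big(S,\cO_S(C)\big)&\le h^0\big(S,\cO_S(C-h)\big)+h^0\big(H,\cO_H(C)\big)\\
&\le 1+(Ch+1)\le N+2.
\end{align*}
Hence no member of $\vert C\vert$ contains $N+2$ general points.

It remains to see that only finitely many systems $\vert C\vert$ occur. The effective divisors of degree at most $N$ are parameterized by finitely many projective Chow varieties (\cite{Ko}, Section I.3), so they form finitely many algebraic equivalence classes. Since $q(S)=0$, these are linear equivalence classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tStable}]
(1) Here $N=d+1$. Let $f$ be a line in the plane, or a line of the ruling of the scroll. Since $(h+f)f\ge1$ and $\cO_S(h)$ is non--special, restriction to $f$ gives $h^0\big(S,\cO_S(h+f)\big)\ge N+3$. Thus $Z$ lies on a member of $\vert h+f\vert$, which gives a non--zero map $\cO_S(h-f)\to\cI_Z(2h)$.

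The obstruction to lifting this map to $\cE$ lies in $H^1\big(S,\cO_S(K_S+f)\big)$, the dual of $H^1\big(S,\cO_S(-f)\big)$. The sheaf $\cO_S(-f)$ is acyclic, because $\cO_S\to\cO_f$ induces an isomorphism in cohomology. So the map lifts. As $(h-f)h=d-1=2d-N$, the bundle $\cE$ is not stable.

(2) Let $\cO_S(D)\to\cE$ be a non--zero map with $Dh\ge2d-N$. It does not factor through $\cO_S(h+K_S)$, which has degree $2d-2N<Dh$. Hence it induces a non--zero map $\cO_S(D)\to\cI_Z(2h)$, and $Z$ lies on a divisor $C\in\vert 2h-D\vert$. Since $Ch\le N$, Lemma \ref{lCurves} shows that this is impossible for general $Z$.
\end{proof}

\section{Ulrich--wildness}
\label{sWild}

The next lemma is a form of the criterion of D. Faenzi and J. Pons--Llopis (\cite{FPL}, Theorem A; see also \cite{Cs3}, Theorem 2.2). For completeness we include a proof, by the usual Kronecker quiver argument. A bundle is {\sl simple} if its only endomorphisms are the scalars.

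\begin{lemma}
\label{lWild}
Let $\cA$ and $\cB$ be simple Ulrich bundles on $S$ such that $\dim\Ext^1_S(\cB,\cA)\ge3$.

If either $\cA=\cB$ or $\Hom_S(\cA,\cB)=0$, then $S$ is Ulrich--wild.
\end{lemma}

\begin{proof}
Fix linearly independent $e_0,e_1,e_2\in\Ext^1_S(\cB,\cA)$, an integer $n\ge1$ and a diagonal matrix $\Delta\in\Mat_n(k)$ with distinct eigenvalues. For each $M\in\Mat_n(k)$ with first row $(1,\dots,1)$, the class
$$
\xi_M:=I\otimes e_0+\Delta\otimes e_1+M\otimes e_2\in\Mat_n(k)\otimes\Ext^1_S(\cB,\cA)
$$
defines an extension $0\to\cA^{\oplus n}\to\cG_M\to\cB^{\oplus n}\to0$. The bundles $\cG_M$ are Ulrich and form a family over an affine space of dimension $n^2-n$.

Every map $\cA\to\cG_M$ factors through $\cA^{\oplus n}$. This is clear if $\Hom_S(\cA,\cB)=0$. If $\cA=\cB$, it holds because the connecting map $\Hom_S(\cA,\cB^{\oplus n})\to\Ext^1_S(\cA,\cA^{\oplus n})$ is injective, its $e_0$--component being the identity of $k^n$.

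Thus a map $\varphi\colon\cG_M\to\cG_{M'}$ induces endomorphisms $P,Q\in\Mat_n(k)$ of $\cA^{\oplus n}$ and $\cB^{\oplus n}$ with $P\xi_M=\xi_{M'}Q$, that is
$$
P=Q,\qquad P\Delta=\Delta P,\qquad PM=M'P.
$$
The second equality makes $P$ diagonal, and the first row of the third gives $P=\lambda I$ for some $\lambda\in k$. If $\varphi$ is an isomorphism, then $\lambda\ne0$, hence $M=M'$. If $\varphi$ is an endomorphism of $\cG_M$, then $(\varphi-\lambda)^2=0$. So $\cG_M$ has no idempotent endomorphisms other than $0$ and $1$, i.e. it is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tWild}]
Let $\pi\ge1$. By Theorem \ref{tStable} we can choose $\cE$ stable, hence simple (\cite{HL}, Corollary 1.2.8). By \eqref{eqN} we have
$$
-d\le 2\pi-2-d=hK_S=d-2N\le d.
$$
The Hodge index theorem yields $dK_S^2\le(hK_S)^2\le d^2$, so $K_S^2\le d$. By \eqref{seqUlrich}, the bundle $\cE(-h-K_S)$ has $c_1=h-K_S$ and $c_2=N+2$, whence $4c_2-c_1^2=d-K_S^2+8$. The Riemann--Roch theorem then gives
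$$
\dim\Ext^1_S(\cE,\cE)\ge1-\chi(\cE\otimes\cE^\vee)=4c_2-c_1^2-3=d-K_S^2+5\ge5.
$$
Thus Lemma \ref{lWild} applies with $\cA=\cB=\cE$.

Let $\pi=0$ and $d\ge5$. Then $S$ is a rational scroll. If $f$ is a line of its ruling, then $K_S=-2h+(d-2)f$. We use the well--known pair (cf. \cite{FM})
$$
\cA:=\cO_S(h-f),\qquad \cB:=\cO_S((d-1)f)\cong\cA^\vee(3h+K_S).
$$
We saw in Section \ref{sStability} that $\cA(-h)=\cO_S(-f)$ is acyclic, and $\cA(-2h)$ is acyclic because it has degree $-1$ on the fibres. So $\cA$ is Ulrich, and by (A) so is $\cB$. We have $\Hom_S(\cA,\cB)=0$ because $(df-h)f<0$, and
$$
\dim\Ext^1_S(\cB,\cA)\ge-\chi(\cO_S(h-df))=d-2\ge3.
$$
Again Lemma \ref{lWild} applies.

Finally let $\pi=0$ and $d\le4$. Ulrich bundles are aCM, i.e. all their twists have vanishing $H^1$ (\cite{ESW}, Section 2). The plane, the quadric, the cubic scroll and the Veronese surface carry only finitely many indecomposable aCM bundles up to twist (see \cite{EH}). On a quartic scroll, every family of pairwise non--isomorphic indecomposable aCM bundles has dimension at most $1$, by the main theorem of \cite{FM}. Hence none of these surfaces is Ulrich--wild.
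\end{proof}

\end{document}
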